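\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tH}{\operatorname{H}}

\begin{document}

\title[Dependence on $\ell$ of Monodromy Groups]
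{Dependence on $\boldsymbol{\ell}$ of Monodromy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a global field. We consider families of semisimple $\ell$-adic
Galois representations of $K$ whose Frobenius polynomials are rational and
agree outside sets of places of density zero, with infinite ramification
allowed. We show that a family of split semisimple groups, one for each $\ell$
outside an explicit finite set, is the family of monodromy groups of such a
system if and only if the groups have the same formal character. We also
construct a system whose Frobenius polynomials are those of Jacobians of genus
$g$, and which is compatible at almost every place for almost every $\ell$.
Its monodromy group is $\GSp_{2g}$ for a set of primes of density one, while
for infinitely many primes it is a sum of two-dimensional representations.
Thus independence of $\ell$ fails without the hypothesis of finite
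ramification. The finitely ramified conjecture over number fields is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field with absolute Galois group $\Gamma$, and let
$$ \rho_\ell : \Gamma \rightarrow \GL_n(\bQ_\ell) $$
be continuous semisimple representations, indexed by primes $\ell$, whose
Frobenius polynomials are rational and do not depend on $\ell$. The
\emph{monodromy group} $G_\ell$ is the Zariski closure of $\rho_\ell(\Gamma)$.
If the system comes from a motive, the groups $G_\ell$ ought to be the scalar
extensions of one motivic Galois group \cite{Serre-Motives}. The following is a
weak form of this expectation.

\begin{conjecture}
\label{conj:main}
Suppose that there is a finite set of places outside which, and outside the
places over $\ell$, each $\rho_\ell$ is unramified with the common Frobenius
polynomial. Then the identity components $G_\ell^0$ become conjugate in
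$\GL_n$ over a common algebraically closed field.
\end{conjecture}

J.-P.~Serre showed that the \emph{formal character} of $G_\ell^0$, that is,
the conjugacy class in $\GL_n$ of a maximal torus, does not depend on $\ell$
\cite{Serre-Ribet}. M.~Larsen and R.~Pink showed, among other things, that
outside a set of primes of density zero the dimension of $G_\ell$ depends only
on the Frobenius class of $\ell$ in a fixed number field
(\cite{LarsenPink},~\S9). Over function fields the whole conjecture is known.

\begin{theorem}[C.~Chin]
\label{thm:Chin}
{\rm (See \cite{Chin}, Th.~1.4.)}
Conjecture~(\ref{conj:main}) holds when $K$ is a function field and the system
is pure.
\end{theorem}

V.~Drinfeld has extended this to the full groups $G_\ell$ \cite{Drinfeld}.
Over number fields it is not known in general that the irreducibility of one
$\rho_\ell$ implies that of another.

The theorems of Serre and of Larsen and Pink use little about $\Gamma$ beyond
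\v{C}ebotarev's theorem. Chin's theorem uses the Langlands correspondence, and
so needs the ramification to be finite. Compatibility itself makes sense
without that hypothesis; over a number field, for instance, every semisimple
$\ell$-adic representation is unramified outside a set of density zero
\cite{KhareRajan}. One may therefore ask how much of~(\ref{conj:main}) follows
from compatibility alone. Larsen and Pink gave counterexamples in which
$\Gamma$ is replaced by an abstract profinite group with a dense set of marked
elements (\cite{LarsenPink},~\S10). These leave open what happens for a Galois
group and its actual Frobenius elements.

We call a family \emph{densely compatible} if each $\rho_\ell$ is unramified,
with the common Frobenius polynomial, outside a set $R_\ell$ of places of
density zero. Our first result says that for such families, with split
semisimple monodromy, Serre's condition is the only one.

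\begin{theorem}
\label{thm:A}
Let $\cL$ be a set of primes $\ell\ne\operatorname{char}K$ with
$\mu_\ell\not\subset K$. For each $\ell\in\cL$, let $H_\ell\subset\GL_n$ be a
connected split semisimple group over $\bQ_\ell$. The following are
equivalent:
\begin{itemize}
\item[(i)] the groups $H_\ell$ have the same formal character;
\item[(ii)] there is a densely compatible system $(\rho_\ell)_{\ell\in\cL}$
with $G_\ell=H_\ell$ for every $\ell\in\cL$.
\end{itemize}
When they hold, the system can be chosen to be plain, with all inertia groups
acting unipotently. The number of places of norm at most $x$ at which some
$\rho_\ell$ ramifies can be kept below any given positive nondecreasing
unbounded function of $x$. If $-1$ lies in the Weyl group of some $H_\ell$,
the system can moreover be chosen pure of weight~$0$.
\end{theorem}

For $K=\bQ$ or $K=\bF_2(t)$, the set $\cL$ may consist of all odd primes. One
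may then choose freely, prime by prime, between $\Sp_4$ and
$\SL_2\times\SL_2$ in dimension~$4$, or between $\mathrm{G}_2$ and $\SL_3$ in
dimension~$7$.

In~(\ref{thm:A}) a given place may lie in $R_\ell$ for all large $\ell$. Call
a system \emph{uniform} if all but finitely many places lie in only finitely
many of the sets $R_\ell$. This is the kind of hypothesis under which Larsen
and Pink work. Our second result shows that even then, and with Frobenius
polynomials that come from geometry, there can be infinitely many exceptional
primes. Put
$$ H:=\{(h_1,\dots,h_g)\in\GL_2^{\,g}\ :\ \det h_1=\dots=\det h_g\}
   \ \subset\ \GSp_{2g}. $$

\begin{theorem}
\label{thm:B}
Suppose that $\operatorname{char}K\ne2$, and let $g\ge2$. Let $\cL$ be the set
of all primes $\ell\ne\operatorname{char}K$ with $[K(\mu_\ell):K]\ge3$. There
exist an infinite subset $\Lambda\subset\cL$ of density zero and a uniform
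densely compatible system
$$ \rho_\ell:\Gamma\rightarrow\GSp_{2g}(\bZ_\ell)\qquad(\ell\in\cL), $$
with cyclotomic multiplier, such that:
\begin{itemize}
\item[(i)] every common Frobenius polynomial $P_v$ is that of the Jacobian of
a curve of genus $g$ over the residue field at $v$;
\item[(ii)] at the places over $\ell$, if any, $\rho_\ell$ is de Rham, with the
Hodge--Tate weights of an abelian variety;
\item[(iii)] $G_\ell=\GSp_{2g}$ for $\ell\notin\Lambda$, and $G_\ell=H$ for
$\ell\in\Lambda$.
\end{itemize}
In particular, $\rho_\ell$ is absolutely irreducible for $\ell\notin\Lambda$
and reducible for $\ell\in\Lambda$.
\end{theorem}

These results fall short of~(\ref{conj:main}), which I neither prove nor
disprove over number fields. They concern infinitely ramified representations,
and what they show is that the finiteness of ramification cannot be removed
from~(\ref{conj:main}) or from~(\ref{thm:Chin}). Rationality, integrality,
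purity and the de Rham condition do not replace it.

The closest earlier work is that of C.~Khare, M.~Larsen and R.~Ramakrishna
\cite{KLR}. Following \cite{Ramakrishna}, they construct infinitely ramified
compatible systems of rank two, in which the monodromy group does not vary. We
take from them the plan of fixing more and more Frobenius polynomials while
lifting modulo higher and higher powers of $\ell$. Our lifting step is also a
variant of known arguments. Completely split auxiliary places, and the use of
two of them to cancel an uncontrolled Frobenius value, come from the theory of
solvable embedding problems (\cite{NSW}, Chap.~IX), and were used for Galois
representations in \cite{HamblenRamakrishna} and \cite{FKP}; see also
\cite{KLR}. We prove the version that we need. The additional point here is
that groups with a common maximal torus impose only open conditions on one and
the same affine space of Frobenius classes. These conditions can be met by one
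rational point for several unrelated groups at once.

The paper is organized as follows. In \S\ref{sect:classes} we construct
cohomology classes with prescribed localizations. In \S\ref{sect:approx} we
use them to build a representation by successive approximation, keeping the
freedom to prescribe a Frobenius element at each stage.
Theorem~(\ref{thm:A}) is proved in \S\ref{sect:formal}, and
Theorem~(\ref{thm:B}) in \S\ref{sect:uniform}.

\section{Definitions and notation}

\subsection{}
By a \emph{place} we mean a non-archimedean place of $K$. Our Galois modules
have odd order, so archimedean places do not contribute to any cohomological
statement below. For a place $v$, let $q_v$ be its norm, $\Gamma_v\subset
\Gamma$ a decomposition group, and $\Frob_v\in\Gamma_v$ an arithmetic
Frobenius element. Density means Dirichlet density.

For an odd prime $\ell\ne\operatorname{char}K$, let
$\eps:\Gamma\rightarrow\bZ_\ell^\times$ be the cyclotomic character. We write
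$$ \eps=\omega\psi^2, $$
where $\omega$ takes values in $\mu_{\ell-1}$ and $\psi$ in $1+\ell\bZ_\ell$.

\subsection{}
A \emph{densely compatible system} indexed by a set $\cL$ of primes consists
of continuous semisimple representations
$\rho_\ell:\Gamma\rightarrow\GL_n(\bQ_\ell)$, sets $R_\ell$ of places of
density zero, and polynomials $P_v\in\bQ[U]$ for almost all $v$, subject to
the following condition. For $v\notin R_\ell$, the representation $\rho_\ell$
is unramified at $v$ and
$$ \det(U-\rho_\ell(\Frob_v))=P_v(U). $$
The system is \emph{plain} if the roots of each $P_v$ are units at all primes
not dividing $q_v$. It is \emph{pure of weight $w$} if their complex absolute
values are $q_v^{w/2}$.

\subsection{}
Every torus in $\GL_n$ over an algebraically closed field of characteristic
zero is conjugate to a subtorus of the diagonal torus. This subtorus is defined
over $\bQ$ and is unique up to a permutation of the coordinates. Formal
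characters of groups over different fields $\bQ_\ell$ are compared in this
way.

\begin{lemma}[J.-P.~Serre]
\label{lemma:Serre}
In a densely compatible system with connected monodromy groups, the formal
character of $G_\ell$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $\ell'$. Let $Z$ be the Zariski closure of the set of $P_v$,
for $v\notin R_\ell\cup R_{\ell'}$, in the $\bQ$-variety of monic polynomials
with nonzero constant term. By \v{C}ebotarev's theorem, $Z$ is the closure of
the set of characteristic polynomials of elements of $G_\ell$. Its preimage in
the diagonal torus is therefore the union of the permuted copies of a
diagonalized maximal torus of $G_\ell$. The same holds for $\ell'$.
\end{proof}

\section{Cohomology classes with prescribed localizations}
\label{sect:classes}

\subsection{}
Let $\ell\ne\operatorname{char}K$ be an odd prime, let $M$ be a finite
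$\bF_\ell[\Gamma]$-module, and put $M':=\Hom(M,\mu_\ell)$. A finite Galois
extension $\Omega$ of $K$ is \emph{admissible} for $M$ if:
\begin{itemize}
\item[--] its absolute Galois group $\Gamma_\Omega$ acts trivially on $M$ and
on $\mu_\ell$;
\item[--] some central element of $\Gal(\Omega/K)$ acts trivially on $M$ and
nontrivially on $\mu_\ell$.
\end{itemize}
Throughout this section we fix an admissible $\Omega$.

We shall use two consequences of Poitou--Tate duality (\cite{NSW},
Chap.~VIII,~\S6). First, the group of locally trivial classes in
$\tH^2(\Gamma,M)$ is dual to the group of locally trivial classes in
$\tH^1(\Gamma,M')$. Second, let $T$ be a finite set of places containing those
over $\ell$ and those at which $M$ ramifies. Write $\Sigma_T(M')$ for the
finite group of classes in $\tH^1(\Gamma,M')$ unramified outside $T$. Let
classes $x_u\in\tH^1(\Gamma_u,M)$ be given for all $u$, almost all zero, and
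suppose that
\begin{equation}
\label{eq:PT}
\sum_u\inv_u(x_u\cup\phi)=0\qquad\text{for all }\phi\in\Sigma_T(M').
\end{equation}
Then there is a class in $\tH^1(\Gamma,M)$ whose localization equals $x_u$ for
$u\in T$, and differs from $x_u$ by an unramified class for $u\notin T$.

\begin{lemma}
\label{lemma:sha}
The maps
$$ \tH^1(\Gamma,M')\rightarrow\Hom(\Gamma_\Omega,M')
   \qquad\text{and}\qquad
   \tH^2(\Gamma,M)\rightarrow\prod_v\tH^2(\Gamma_v,M) $$
are injective.
\end{lemma}

\begin{proof}
A central element of $\Gal(\Omega/K)$ acts on $M'$ by a scalar different
from~$1$. Hence $\tH^1(\Gal(\Omega/K),M')=0$, which gives the first assertion.
A locally trivial class in $\tH^1(\Gamma,M')$ restricts to zero on
$\Gamma_\Omega$ by \v{C}ebotarev's theorem, and so vanishes. The second
assertion follows by duality.
\end{proof}

\begin{proposition}
\label{prop:class}
Suppose that $M=\bigoplus_a N_a$, with the $N_a$ absolutely irreducible and
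pairwise non-isomorphic. Let $X\in M$ have a nonzero component $X_a$ in each
$N_a$. Let $T$ be as above, let $x_u\in\tH^1(\Gamma_u,M)$ be given for
$u\in T$, and let $B>0$. Then there exist $h\in\tH^1(\Gamma,M)$ and two places
$v,v'\notin T$, of norm greater than $B$ and split completely in $\Omega$,
such that:
\begin{enumerate}
\item $h$ localizes to $x_u$ for every $u\in T$;
\item $h$ is unramified outside $T\cup\{v,v'\}$;
\item on a suitable decomposition group at $v$, and on one at $v'$, the class
$h$ is a homomorphism of the form $\kappa X$, with $\kappa$ a ramified
character with values in $\bF_\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct inductively distinct places $v_1,v_2,\ldots$ outside $T$, of norm
greater than $B$ and split completely in $\Omega$. Along with them we
construct decomposition groups $D_j$ at $v_j$, classes $h_j$, elements
$m_j\in M$ and ramified characters $\kappa_j:D_j\rightarrow\bF_\ell$. For
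$m\in M$, let $[m]$ denote the unramified homomorphism which sends Frobenius
to $m$. We require that $h_j$ be unramified outside $T\cup\{v_j\}$, that it
localize to $x_u/2$ for $u\in T$, and that
\begin{equation}
\label{eq:conditions}
 h_j|_{D_j}=\kappa_jX+[m_j],\qquad
 h_j|_{D_i}=[-m_i],\qquad
 h_i|_{D_j}=[-m_i]\qquad(i<j).
\end{equation}
This suffices. Indeed $M$ is finite, so $m_i=m_j$ for some $i<j$, and then
$h=h_i+h_j$ has the required properties, with $\{v,v'\}=\{v_i,v_j\}$.

Suppose that the data have been constructed for all $i<j$. Put
$T_j:=T\cup\{v_1,\dots,v_{j-1}\}$. For $u\in T_j$, let $y_u$ be the
localization required of $h_j$. Define a linear form on $\Sigma_{T_j}(M')$ by
$$ f(\phi):=\sum_{u\in T_j}\inv_u(y_u\cup\phi)\in\bF_\ell . $$

For each $a$, choose a basis $(\phi_{a,b})_b$ of $\Sigma_{T_j}(N_a')$, and let
$h_{i,a}$ be the $N_a$-component of $h_i$. We claim that the
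$\Gamma$-equivariant homomorphism
$$ \Theta:=\bigl((\phi_{a,b})_{a,b},\,(h_{i,a})_{i<j,\,a}\bigr):\
   \Gamma_\Omega\rightarrow\prod_{a,b}N_a'\times\prod_{i<j,\,a}N_a $$
is surjective. The modules $N_a$ and $N_a'$ are absolutely irreducible. They
are pairwise non-isomorphic, since an element of $\Gamma$ acts trivially on
$M$ and by a nontrivial scalar on $M'$. If the image of $\Theta$ were a proper
submodule, there would thus be a nontrivial $\bF_\ell$-linear relation among
the coordinates with values in one of these modules. There is none among the
$\phi_{a,b}$, by~(\ref{lemma:sha}). There is none among the $h_{i,a}$, because
$h_{i,a}$ is the only one of them which is nonzero on the inertia subgroup of
$D_i$. This proves the claim.

Fix a generator $\zeta$ of $\mu_\ell$. As every $X_a$ is nonzero, the claim
provides $\gamma\in\Gamma_\Omega$ such that
$$ \phi(\gamma)(X)=\zeta^{f(\phi)}\quad\text{for all }\phi\in\Sigma_{T_j}(M'),
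   \qquad h_i(\gamma)=-m_i\quad\text{for all }i<j. $$
The kernel of $\Theta$ is open and normal in $\Gamma$. Choose a place
$v_j\notin T_j$ of norm greater than $B$, unramified in the corresponding
extension, and a decomposition group $D_j$ whose Frobenius element is $\gamma$
modulo this kernel. Then $v_j$ splits completely in $\Omega$, and the last
condition in~(\ref{eq:conditions}) holds.

Let $\eta:D_j\rightarrow\mu_\ell$ be the unramified character which sends
Frobenius to $\zeta$. By local duality there is a character
$\kappa_j:D_j\rightarrow\bF_\ell$ with $\inv(\kappa_j\cup\eta)=-1$. It is
ramified, as unramified classes pair to zero. By the choice of $\gamma$,
$$ \inv_{v_j}(\kappa_jX\cup\phi)=-f(\phi)
   \qquad\text{for all }\phi\in\Sigma_{T_j}(M'). $$
So~(\ref{eq:PT}) holds for the set $T_j$ and the family which is $y_u$ on
$T_j$, is $\kappa_jX$ at $v_j$, and is zero elsewhere. Let $h_j$ be the
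resulting global class, and define $m_j$ by the first condition
in~(\ref{eq:conditions}).
\end{proof}

\section{Successive approximation}
\label{sect:approx}

\subsection{}
\label{def:frame}
Let $\ell\ne\operatorname{char}K$ be an odd prime, and let $\cG$ be a closed
subgroup of $\GL_n(\bZ_\ell)$. Let $\fg\subset\ell\,\mathrm{M}_n(\bZ_\ell)$ be
a $\bZ_\ell$-submodule, stable under conjugation by $\cG$, such that
$[\fg,\fg]\subset\ell\fg$ and $\exp(\fg)$ is an open subgroup of $\cG$. The
groups $\cG_k:=\exp(\ell^k\fg)$, for $k\ge0$, are open and normal in $\cG$. The
map $X\mapsto\exp(\ell^kX)$ identifies
$$ M:=\fg/\ell\fg $$
with $\cG_k/\cG_{k+1}$, and $\cG_0$ acts trivially on $M$ (see \cite{DDMS},
Chap.~4 and~9).

A \emph{frame} is such a pair $(\cG,\fg)$, together with a continuous
surjection $r^0:\Gamma\rightarrow\cG/\cG_0$, subject to the following
conditions.
\begin{enumerate}
\item[(a)] The Lie algebra $\fg\otimes\bQ_\ell$ is semisimple.
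\item[(b)] One has $M=M_1\oplus\dots\oplus M_s$ as a $\cG$-module. Each $M_i$
is a direct sum of pairwise non-isomorphic absolutely irreducible modules, and
is generated by the class of a nilpotent element $X_i\in\fg$.
\item[(c)] There is $z\in\Gamma$ such that $\omega(z)\ne1$ and $r^0(z)$ is the
class of a scalar matrix $a\in\cG$ of finite order prime to $\ell$.
\end{enumerate}

In~(c) we may replace $z$ by its prime-to-$\ell$ part. If
$r:\Gamma\rightarrow\cG/\cG_k$ is any lift of $r^0$, then $r(z)a^{-1}$ has
order prime to $\ell$ and lies in an $\ell$-group, so $r(z)=a$. Consequently,
for every $N\ge1$, the field obtained by adjoining $\mu_{\ell^N}$ to the fixed
field of $\ker r$ is admissible for $M$ and for each $M_i$.

\subsection{}
An \emph{approximation of level $k$} consists of:
\begin{itemize}
\item[--] a continuous surjection $r^k:\Gamma\rightarrow\cG/\cG_k$ which lifts
$r^0$;
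\item[--] a finite set $S$ of places, outside which $r^k$ is unramified;
\item[--] for each $v\in S$, a continuous lift $r_v:\Gamma_v\rightarrow\cG$ of
$r^k|_{\Gamma_v}$.
\end{itemize}
Suppose that $v\notin S$, and that $\gamma\in\cG$ lifts $r^k(\Frob_v)$. We may
then adjoin $v$ to $S$, taking for $r_v$ the unramified homomorphism with
$r_v(\Frob_v)=\gamma$. We call this \emph{fixing $v$ at $\gamma$}.

\begin{theorem}
\label{thm:lift}
Let $(r^k,S,(r_v))$ be an approximation of level $k$, and let $B>0$. There is
an approximation $(r^{k+1},S',(r_v'))$ of level $k+1$ such that:
\begin{enumerate}
\item $r^{k+1}$ lifts $r^k$, the set $S'$ contains $S$, and $r_v'$ is
conjugate to $r_v$ under $\cG_k$ for $v\in S$;
\item $S'-S$ consists of $2s$ places of norm greater than $B$, at which $r_v'$
is unipotent on inertia.
\end{enumerate}
\end{theorem}

The places of $S'-S$ will be called \emph{auxiliary}.

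\begin{proof}
The obstruction to lifting $r^k$ to $\cG/\cG_{k+1}$ lies in
$\tH^2(\Gamma,M)$. It vanishes at the places of $S$ because of the lifts
$r_v$, and at the other places because an unramified homomorphism always
lifts. By~(\ref{lemma:sha}) there is a lift
$\sigma_0:\Gamma\rightarrow\cG/\cG_{k+1}$.

Choose a finite set $T\supset S$ containing the places over $\ell$ and those
at which $\sigma_0$ ramifies. For $v\in T-S$, choose an unramified lift $r_v$
of $r^k|_{\Gamma_v}$. For each member $Y$ of a basis of $\fg$, adjoin to $T$
one further place at which $r^k$ is trivial, and take there the unramified
lift which sends Frobenius to $\exp(\ell^kY)$. For $v\in T$, the reduction of
$r_v$ modulo $\cG_{k+1}$ differs from $\sigma_0|_{\Gamma_v}$ by a cocycle. Let
$x_v\in\tH^1(\Gamma_v,M)$ be its class.

By the Jacobson--Morozov theorem there are $Y_i\in\fg\otimes\bQ_\ell$ with
$[Y_i,X_i]=X_i$. Choose $N\ge1$ such that $\ell^NY_i\in\ell^{k+1}\fg$ for
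every $i$.

We now define lifts $\sigma_1,\dots,\sigma_s$ of $r^k$. Given $\sigma_{i-1}$,
let $\Omega_i$ be generated by $\mu_{\ell^N}$ and the fixed field of
$\ker\sigma_{i-1}$. Apply~(\ref{prop:class}) to $M_i$, $X_i$ and $\Omega_i$.
Prescribe the $M_i$-component of $x_v$ at each $v\in T$, and prescribe zero at
the $2(i-1)$ auxiliary places already chosen. We obtain a class $h_i$ and two
new auxiliary places. Let $\sigma_i$ be the twist of $\sigma_{i-1}$ by a
cocycle in the class $h_i$.

Put $r^{k+1}:=\sigma_s$, and let $S'$ be the union of $S$ and the auxiliary
places. At each $v\in T$, the homomorphism $r^{k+1}$ is conjugate under $M$ to
the reduction of $r_v$. This gives~(1), and shows that $r^{k+1}$ is unramified
outside $S'$. It also shows that the image of $r^{k+1}$ contains a basis of
$M$, so that $r^{k+1}$ is surjective.

It remains to lift $r^{k+1}$ at an auxiliary place $v$, chosen at step $i$,
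say. Let $D$ be the decomposition group given by~(\ref{prop:class})(3). The
homomorphism $\sigma_{i-1}$ is trivial on $D$. The later cocycles vanish on
$D$, because their classes do and $D$ acts trivially on $M$. Hence
$r^{k+1}|_D=\kappa X_i$, with $\kappa$ ramified. The character $\kappa$
factors through the tame quotient $\bZ_\ell(1)\rtimes\widehat{\bZ}$ of $D$.
Choose there a generator $\tau$ of $\bZ_\ell(1)$ with $\kappa(\tau)=1$, and a
Frobenius element $\varphi$ with $\kappa(\varphi)=0$. Then
$\varphi\tau\varphi^{-1}=\tau^{q_v}$, and $q_v\equiv1\pmod{\ell^N}$. Set
$$ r_v'(\tau):=\exp(\ell^kX_i),\qquad
   r_v'(\varphi):=\exp\bigl((\log q_v)Y_i\bigr)\in\cG_{k+1}. $$
Conjugation by $r_v'(\varphi)$ multiplies $X_i$ by $q_v$. So these formulas
define a homomorphism, and it is the lift we need.
\end{proof}

\subsection{}
\label{sect:limit}
Start from an approximation, and apply~(\ref{thm:lift}) infinitely often,
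fixing finitely many places between successive applications. The maps $r^k$
converge to a continuous surjection $r:\Gamma\rightarrow\cG$. It is unramified
at every place which never enters $S$. If $v$ enters $S$ with the lift $r_v$,
then $r|_{\Gamma_v}$ is conjugate to $r_v$, because the product of the
conjugating elements in~(\ref{thm:lift})(1) converges. In particular, if $v$
is fixed at $\gamma$, then $r$ is unramified at $v$ and $r(\Frob_v)$ is
conjugate to $\gamma$.

\section{Formal characters}
\label{sect:formal}

In this section we prove~(\ref{thm:A}). That (ii) implies (i)
is~(\ref{lemma:Serre}), so we assume~(i).

\subsection{}
\label{sect:affine}
After conjugating each $H_\ell$ in $\GL_n(\bQ_\ell)$, we may assume that one
subtorus $A$ of the diagonal torus is a maximal torus of every $H_\ell$. Let
$L$ be the character group of $A$, and let $d$ be its rank. It is generated by
the diagonal entries $\chi_1,\dots,\chi_n$.

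Let $W\subset\GL(L)$ be generated by the Weyl groups of all the $H_\ell$. It
permutes the $\chi_i$, counted with multiplicity, and so it is finite. It is
generated by reflections, and has no nonzero fixed vector. For each reflection
in $W$, take the two primitive vectors of $L$ which it negates. These vectors
form a root system with Weyl group $W$, whose weight lattice $\widetilde L$
contains $L$ with finite index. By \cite{Bourbaki}, Chap.~VI, \S3, Th.~1, the
ring $\bZ[\widetilde L]^W$ is a polynomial ring $\bZ[c_1,\dots,c_d]$. Thus, if
$\widetilde A$ is the torus with character group $\widetilde L$, we have a
finite surjective map $c:\widetilde A\rightarrow\bA^d$, and an identity
$$ \prod_{i=1}^n(U-\chi_i)=F(c_1,\dots,c_d;U). $$
Here $F$ has integer coefficients and is monic in $U$. Its constant term is
$(-1)^n$, since $H_\ell\subset\SL_n$.

Choose $m\ge1$ with $m\widetilde L\subset L$. Multiplication by $m$ defines an
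isogeny $\iota:A\rightarrow\widetilde A$. The map $c\circ\iota$ is invariant
under the Weyl group of $H_\ell$. By the restriction theorem of Chevalley and
Steinberg, it extends to a conjugation-invariant morphism
$$ c_\ell:H_\ell\rightarrow\bA^d $$
over $\bQ_\ell$. This morphism is dominant. One has
\begin{equation}
\label{eq:charpoly}
 \det(U-h^m)=F(c_\ell(h);U)\qquad(h\in H_\ell),
\end{equation}
since both sides are invariant functions and they agree on $A$.

\subsection{}
The Lie algebra of $H_\ell$ is split semisimple, so it has a basis of
nilpotent elements. Let $\fg^{(\ell)}$ be the $\bZ_\ell$-span of such a basis,
multiplied by a power of $\ell$ so large that
$$ \fg^{(\ell)}\subset m\ell\,\mathrm{M}_n(\bZ_\ell)
   \qquad\text{and}\qquad
   [\fg^{(\ell)},\fg^{(\ell)}]\subset\ell\fg^{(\ell)}. $$
Put $\cG^{(\ell)}:=\exp(\fg^{(\ell)})$, an open subgroup of
$H_\ell(\bQ_\ell)$. With $r^0$ trivial, this is a frame. Indeed the action on
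$M$ is trivial, and we take for the $M_i$ the lines spanned by the basis
vectors. Condition~(c) holds because $\mu_\ell\not\subset K$, which also
forces $\ell$ to be odd.

\begin{lemma}
\label{lemma:match}
Let $p$ be a prime, and let $I\subset\cL-\{p\}$ be finite. For $\ell\in I$,
let $C_\ell\subset\cG^{(\ell)}$ be nonempty and open. There is
$b\in\bZ[1/p]^d$ such that, for every $\ell\in I$, the polynomial $F(b;U)$ is
the characteristic polynomial of an element of $C_\ell$. If $-1\in W$, one can
also arrange that all complex roots of $F(b;U)$ have absolute value~$1$.
\end{lemma}

\begin{proof}
The set of $h\in H_\ell(\bQ_\ell)\cap\GL_n(\bZ_\ell)$ with $h^m\in C_\ell$ is
open. It is nonempty, since it contains $\exp(X/m)$ whenever $X\in\fg^{(\ell)}$
and $\exp(X)\in C_\ell$. It is therefore Zariski dense in $H_\ell$, and
contains a point at which $c_\ell$ is submersive. So its image under $c_\ell$
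contains a nonempty open set $V_\ell\subset\bQ_\ell^d$. The eigenvalues of
such an $h$ are units and the $\chi_i$ generate $L$, whence
$V_\ell\subset\bZ_\ell^d$.

If $-1\in W$, then $c$ is real on the maximal compact subgroup of
$\widetilde A(\mathbb{C})$. This subgroup is Zariski dense, so its image
contains a nonempty open set $V_\infty\subset\bR^d$. If $-1\notin W$, put
$V_\infty:=\bR^d$.

The ring $\bZ[1/p]$ is dense in $\bR\times\prod_{\ell\in I}\bZ_\ell$. We may
thus choose $b$ in $V_\infty$ and in every $V_\ell$, and we conclude
by~(\ref{eq:charpoly}).
\end{proof}

\begin{proof}[Proof of~(\ref{thm:A})]
Enumerate the places as $v_1,v_2,\ldots$ and the elements of $\cL$ as
$\ell_1,\ell_2,\ldots$. Choose an increasing sequence of numbers
$B_j\ge2^j$. At stage $j$ we do three things.
\begin{enumerate}
\item If $\ell_j$ exists, introduce it, with its trivial approximation of
level~$0$ and with $S$ empty.
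\item Let $p$ be the residue characteristic of $v_j$. Let $I$ be the set of
primes $\ell\ne p$ introduced so far whose set $S$ does not contain $v_j$. For
$\ell\in I$, let $C_\ell$ be the coset $r^k(\Frob_{v_j})$, where $r^k$ is the
current approximation for $\ell$. Let $P_{v_j}$ be the polynomial given
by~(\ref{lemma:match}). For each $\ell\in I$, fix $v_j$ at an element of
$C_\ell$ with this characteristic polynomial.
\item Apply~(\ref{thm:lift}), with $B=B_j$, to each prime introduced so far.
\end{enumerate}

By~(\ref{sect:limit}) we obtain surjections
$\rho_\ell:\Gamma\rightarrow\cG^{(\ell)}$. The monodromy group of $\rho_\ell$
is $H_\ell$, and so $\rho_\ell$ is semisimple. It ramifies only at its
auxiliary places, where inertia acts unipotently.

For $\ell=\ell_j$, let $R_\ell$ consist of $v_1,\dots,v_{j-1}$, the places over
$\ell$, and the auxiliary places for $\ell$. Every other place $v$ was fixed,
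so $\rho_\ell$ has Frobenius polynomial $P_v$ there. The first $j$ stages
produce at most $2j^2n^2$ auxiliary places in all, and later ones have norm
greater than $B_{j+1}$. Hence $R_\ell$ has density zero, and the bound on the
number of ramified places is met if the $B_j$ grow fast enough.

Finally, $P_v$ is monic with coefficients in $\bZ[1/p]$ and constant term
$\pm1$, so the system is plain. If $-1\in W$, it is pure of weight~$0$
by~(\ref{lemma:match}).
\end{proof}

\section{Uniform systems}
\label{sect:uniform}

We turn to~(\ref{thm:B}), and keep its notation. Every $\ell\in\cL$ is at
least~$5$, and $\cL$ contains all but finitely many primes. Two things change
from \S\ref{sect:formal}. There are now only finitely many candidates for each
$P_v$, so the levels must grow slowly compared with $q_v$. And a new prime must
be introduced with a residual representation that already has the right
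Frobenius polynomials at the places treated before it.

\subsection{}
\label{sect:curves}
By a \emph{curve} over a field of characteristic different from~$2$ we mean
the smooth projective curve with equation $y^2=f(x)$, where $f$ is monic and
separable of degree $2g+1$. We use the following known fact.

\smallskip
\noindent$(*)$ \emph{Let $N$ be prime to $6$. There is a constant $Q(N)$ with
the following property. Let $q>Q(N)$ be a prime power prime to $2N$, let
$\zeta\in\overline{\bF}_q$ be a primitive $N$-th root of unity, and let
$\gamma\in\GSp_{2g}(\bZ/N)$ have multiplier $q$. Then there is a curve over
$\bF_q$, and a basis of the $N$-torsion of its Jacobian which is symplectic
with respect to $\zeta$, in which Frobenius has matrix $\gamma$.}
\smallskip

Indeed, in every characteristic prime to $2\ell$, the geometric monodromy
group modulo $\ell$ of the family of all curves is $\Sp_{2g}(\bF_\ell)$. This
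is a theorem of J.-K.~Yu (\cite{Hall}, Th.~4.1; see also
\cite{AchterPries}). For $\ell\ge5$, no proper closed subgroup of
$\Sp_{2g}(\bZ_\ell)$ maps onto $\Sp_{2g}(\bF_\ell)$. With Goursat's lemma, it
follows that the group modulo $N$ is $\Sp_{2g}(\bZ/N)$. Now $(*)$ results from
the \v{C}ebotarev theorem for families over finite fields, which is uniform in
the characteristic (\cite{KatzSarnak}, Th.~9.7.13).

\begin{lemma}
\label{lemma:threshold}
Let $I\subset\cL$ be finite. For each $\ell\in I$, let $H_\ell$ be either
$\GSp_{2g}$ or $H$, and let $k_\ell\ge0$. There is a number $Q$ such that every
place $v$ with $q_v>Q$ is prime to $2$ and to $I$, and has the following
property. Given elements $h_\ell\in H_\ell(\bZ_\ell)$ with multiplier $q_v$,
there are a curve over the residue field at $v$ and elements
$h_\ell'\in H_\ell(\bZ_\ell)$ with multiplier $q_v$ such that
$$ h_\ell'\equiv h_\ell\pmod{\ell^{k_\ell+1}}, $$
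and such that the characteristic polynomial of each $h_\ell'$ is the Frobenius
polynomial of the Jacobian.
\end{lemma}

We call $Q$ a \emph{threshold} for the data $(I,H_\ell,k_\ell)$.

\begin{proof}
Let $\pi:H_\ell(\bZ_\ell)\rightarrow\bZ_\ell^\times\times\bZ_\ell^g$ record
the multiplier and the coefficients of $U^{2g-1},\dots,U^g$ in the
characteristic polynomial. These determine that polynomial. The multiplier is
submersive. Its fibers in $H_\ell$ are geometrically irreducible, and each of
them dominates $\bA^g$, since $H_\ell$ contains a maximal torus of
$\GSp_{2g}$. So every nonempty open subset of a fiber contains a point at
which $\pi$ is submersive.

Let $C$ be a congruence class modulo $\ell^{k_\ell+1}$ in $H_\ell(\bZ_\ell)$,
and let $u$ be the multiplier of an element of $C$. It follows that there are
$h\in C$ with multiplier $u$, and $e\ge1$, such that
\begin{equation}
\label{eq:ball}
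 \pi(C)\supset\pi(h)+\ell^e\bZ_\ell^{g+1}.
\end{equation}
The same $e$ then serves for all multipliers congruent to $u$ modulo $\ell^e$.
There are finitely many classes $C$, and the set of multipliers of each is
compact. Hence one exponent $e_\ell$ serves for all pairs $(C,u)$.

Put $N:=\prod_{\ell\in I}\ell^{e_\ell}$. Take $Q\ge Q(N)$ larger than the norms
of the places dividing $2N$. Given the $h_\ell$, choose $h$ as
in~(\ref{eq:ball}) for the class of $h_\ell$ and for $u=q_v$. By $(*)$ there is
a curve whose Frobenius is conjugate to this element modulo $\ell^{e_\ell}$,
for every $\ell\in I$ at once. The elements $h_\ell'$ exist
by~(\ref{eq:ball}).
\end{proof}

\subsection{}
We shall apply \S\ref{sect:approx} to $\psi^{-1}\rho_\ell$, whose multiplier
$\omega$ has finite order. Define
\begin{align*}
\cG^{\mathrm{big}}
 &:=\{h\in\GSp_{2g}(\bZ_\ell):\text{the multiplier of $h$ is in }
      \omega(\Gamma)\},\\
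\cG^{\mathrm{small}}
 &:=\{h\in\cG^{\mathrm{big}}\cap H(\bZ_\ell):
      h\text{ is diagonal modulo }\ell\}.
\end{align*}
Take $\fg=\ell\,\mathfrak{sp}_{2g}(\bZ_\ell)$ in the first case and
$\fg=\ell\,\mathfrak{sl}_2(\bZ_\ell)^g$ in the second. In both cases $\cG_k$ is
the kernel of reduction modulo $\ell^{k+1}$.

Any surjection $r^0:\Gamma\rightarrow\cG/\cG_0$ with multiplier $\omega$
satisfies (\ref{def:frame})(c). Indeed, let $a$ generate the group
$\omega(\Gamma)$, which has order at least~$3$. The scalar matrix $a$ lies in
$\cG$, and any $z$ with $r^0(z)=a$ has $\omega(z)=a^2\ne1$.

Let $T$ be a finite set of places prime to $2$. For each $v\in T$, suppose that
a curve over the residue field is given, with Frobenius polynomial $P_v$. Call
an approximation \emph{adapted to $T$} if $S$ contains $T$ and the places over
$\ell$, and if:
\begin{itemize}
\item[--] for $v\in T$ prime to $\ell$, the representation $\psi r_v$ is
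unramified, with Frobenius polynomial $P_v$;
\item[--] for $v$ over $\ell$, the representation $\psi r_v$ is de Rham, with
the Hodge--Tate weights of an abelian variety.
\end{itemize}

\begin{lemma}
\label{lemma:start}
There are a frame with multiplier $\omega$, and an approximation of level~$0$
adapted to $T$, in each of the following cases:
\begin{enumerate}
\item $\cG=\cG^{\mathrm{big}}$, and $\ell\in\cL$ is arbitrary;
\item $\cG=\cG^{\mathrm{small}}$, and $\ell\in\cL$ is at least~$7$, is prime
to $T$, and splits completely in the splitting field of
$\prod_{v\in T}P_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a primitive $\ell$-th root of unity over $K$. For each conjugacy class
of $\Sp_{2g}(\bF_\ell)$, choose a new place of large norm which splits
completely in $K(\mu_\ell)$. By $(*)$, choose a curve over its residue field
whose Frobenius lies in that class. By weak approximation on the coefficients
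of $f$, there is a curve over $K$ with these reductions, and with the given
reductions at $T$.

Let $\theta:\Gamma\rightarrow\GSp_{2g}(\bZ_\ell)$ be the Tate module of its
Jacobian. The image of $\Gamma_{K(\mu_\ell)}$ modulo $\ell$ meets every
conjugacy class of $\Sp_{2g}(\bF_\ell)$, and so it is the whole group, by
Jordan's lemma. Hence $\psi^{-1}\theta$ takes values in $\cG$ and reduces to a
surjection $r^0$. The module $M=\mathfrak{sp}_{2g}(\bF_\ell)$ is the symmetric
square of the standard module. It is absolutely irreducible, so we have a
frame. Let $S$ consist of $T$, the places over $\ell$ and the places of bad
reduction, and put $r_v:=\psi^{-1}\theta|_{\Gamma_v}$.

(2) For $v\in T$, write
$$ P_v(U)=\prod_{i=1}^g(U-\alpha_{v,i})(U-q_v/\alpha_{v,i}),
   \qquad\alpha_{v,i}\in\bZ_\ell^\times. $$
By the Grunwald--Wang theorem (\cite{NSW}, Chap.~IX,~\S2), a character
$\Gamma\rightarrow\mu_{\ell-1}$ can be prescribed arbitrarily at finitely many
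places prime to~$2$. Choose such characters $\xi_1,\dots,\xi_g$, unramified at
$T$, with $\xi_i(\Frob_v)\equiv\alpha_{v,i}\pmod\ell$. By prescribing them also
at $g$ further places which split completely in $K(\mu_\ell)$, we arrange that
$(\xi_1,\dots,\xi_g,\omega)$ maps $\Gamma$ onto
$\mu_{\ell-1}^g\times\omega(\Gamma)$.

Put $\theta:=\bigoplus_i(\xi_i\oplus\xi_i^{-1}\eps)$. Then $\psi^{-1}\theta$
takes values in $\cG$ and reduces to a surjection $r^0$. The $i$-th summand
$\mathfrak{sl}_2(\bF_\ell)$ of $M$ is the sum of the characters
$\xi_i^2\omega^{-1}$, $1$ and $\xi_i^{-2}\omega$. These are distinct, since
$\ell\ge7$. The summand is generated by the class of the nilpotent matrix
$$ \ell\begin{pmatrix}1&1\\-1&-1\end{pmatrix}, $$
so we have a frame. Let $S$ consist of $T$, the places over $\ell$, and the
places at which some $\xi_i$ ramifies. For $v\in T$, let $r_v$ be unramified,
with
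$$ (\psi r_v)(\Frob_v)
   =\bigl(\operatorname{diag}(\alpha_{v,i},\,q_v/\alpha_{v,i})\bigr)_i . $$
At the other places of $S$, put $r_v:=\psi^{-1}\theta|_{\Gamma_v}$.
\end{proof}

\begin{proof}[Proof of~(\ref{thm:B})]
Let $Q_0$ be a threshold for the empty set of primes. We construct finite sets
$I_j\subset\cL$ and numbers $Q_j$, starting from $I_0=\emptyset$. Put
$$ T_j:=\{v:Q_0<q_v\le Q_j\}. $$
At the end of stage $j$, each $v\in T_j$ will carry a curve with Frobenius
polynomial $P_v$. Each $\ell\in I_j$ will carry a group $H_\ell$ and an
approximation of some level $k_\ell$, and $Q_j$ will be a threshold for
$(I_j,H_\ell,k_\ell)$. Stage $j\ge1$ has five steps.

\begin{enumerate}
\item Let $\ell_j$ be the least element of $\cL-I_{j-1}$. Choose
$\lambda_j\in\cL-I_{j-1}$, greater than $\ell_j$ and than $2^j$, which
satisfies the conditions of~(\ref{lemma:start})(2) for $T_{j-1}$. Put
$H_{\ell_j}:=\GSp_{2g}$, $H_{\lambda_j}:=H$, and
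$I_j:=I_{j-1}\cup\{\ell_j,\lambda_j\}$.

\item Let $Q_j\ge Q_{j-1}+1$ be a threshold for $I_j$, with level $k_\ell+1$
for $\ell\in I_{j-1}$ and level~$0$ for the two new primes. This is possible
now because a threshold depends only on the primes, groups and levels.

\item Treat each $v\in T_j-T_{j-1}$ as follows. For $\ell\in I_{j-1}$ whose set
$S$ does not contain $v$, lift $r^{k_\ell}(\Frob_v)$ to $\cG$ and multiply by
$\psi(\Frob_v)$. This gives $h_\ell\in H_\ell(\bZ_\ell)$ with multiplier
$q_v$. For the other $\ell\in I_{j-1}$, take any $h_\ell$ with multiplier
$q_v$. Since $q_v>Q_{j-1}$, Lemma~(\ref{lemma:threshold}) provides a curve and
elements $h_\ell'$. Attach this curve to $v$. For each prime of the first kind,
$\psi(\Frob_v)^{-1}h_\ell'$ lies in $\cG$ and lifts $r^{k_\ell}(\Frob_v)$. Fix
$v$ at this element.

\item By~(\ref{lemma:start}), give $\ell_j$ an approximation with group
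$\cG^{\mathrm{big}}$ adapted to $T_j$. Give $\lambda_j$ one with group
$\cG^{\mathrm{small}}$ adapted to $T_{j-1}$.

\item Apply~(\ref{thm:lift}), with $B=\max(Q_j,2^j)$, to each
$\ell\in I_{j-1}$.
\end{enumerate}

Every prime of $\cL$ is eventually introduced. For each of them,
(\ref{sect:limit}) gives a surjection $r:\Gamma\rightarrow\cG$, and we put
$\rho_\ell:=\psi r$. The multiplier of $r$ takes values in $\mu_{\ell-1}$ and
is congruent to $\omega$, so the multiplier of $\rho_\ell$ is $\eps$. The set
$\Lambda:=\{\lambda_1,\lambda_2,\ldots\}$ is infinite and has density zero.

The images of $\rho_\ell$ and of $r$ have the same commutator subgroup. As
$\cG$ contains an open subgroup of the $\bQ_\ell$-points of the derived group
of $H_\ell$, the group $G_\ell$ contains that derived group. As $\eps$ has
infinite image, $G_\ell=H_\ell$. This proves~(iii), and shows that $\rho_\ell$
is semisimple. Assertion~(ii) holds because the local lifts at the places over
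$\ell$ were chosen in step~(4) and afterwards only conjugated.

Let $R_\ell$ consist of the following places:
\begin{itemize}
\item[--] those of norm at most $Q_0$, and those over $\ell$;
\item[--] those in the initial set $S$ for $\ell$, other than the places to
which that approximation was adapted;
\item[--] those of $T_j-T_{j-1}$, if $\ell=\lambda_j$;
\item[--] the auxiliary places for $\ell$.
\end{itemize}
The first three sets are finite. Each stage $j$ adds a bounded number of
auxiliary places, of norm greater than $2^j$. So $R_\ell$ has density zero. Any
other place $v$ was given its local lift in step~(3) or step~(4), and so
$\rho_\ell$ is unramified at $v$ with Frobenius polynomial $P_v$. Thus the
system is densely compatible and satisfies~(i).

Finally, let $v\in T_j$. Every prime introduced after stage $j$ starts with an
approximation adapted to a set containing $v$. Hence $v\in R_\ell$ only if
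$\ell\in I_j$ or $v$ lies over $\ell$. The system is therefore uniform.
\end{proof}

\end{document}
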